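\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gw}{\tilde g^{\mathrm w}}

\title{A short solution of the quickest detection problem\\
with an observation cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian motion acquires a drift at an exponentially distributed time. An
observer who pays for watching the process wants to detect this change quickly
and with few false alarms. Dalang and Shiryaev found the value function of this
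problem, showed that it is the same in the weak and strong formulations, and
proved that a two-threshold policy is optimal in the weak one. We give a short,
self-contained proof of these results. One formula produces the candidate value
function for every positive observation cost and displays the variational
inequalities. An exact identity for the excess cost, together with a bound on
the mean alarm time that does not depend on the control, then settles both
formulations. It also shows that smoothing the optimal control over a layer of
width $\ep$ costs $O(\ep^2)$. We make explicit an admissibility condition that
the original proof uses tacitly and without which the value is zero.
\end{abstract}

\section{Introduction}\label{s1}

In Shiryaev's disorder problem (\cite{Sh}, Chapter 4; see also \cite{PS}), the
data are described by the stochastic differential equation (s.d.e.)
\[
dX_t=r1_{\{\theta\le t\}}\,dt+\sigma\,dW_t ,
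\]
where $r,\sigma>0$, $W$ is a Brownian motion and the time $\theta$ is hidden.
The observer chooses when to raise an alarm. A false alarm costs $1$, and each
unit of delay costs $a>0$.

Dalang and Shiryaev \cite{DS} let the observer also choose an intensity of
observation $h_t\in[0,1]$, at the price $bh_t$ per unit of time, where $b>0$.
The data then follow
\begin{equation}\label{model}
dX_t=rh_t(X)1_{\{\theta\le t\}}\,dt+\sigma\sqrt{h_t(X)}\,dW_t .
\end{equation}
Their main result (\cite{DS}, Theorems 5.1 and 5.2) gives the minimal expected
cost explicitly and states that it is the same for weak and for strong solutions
of \eqref{model}. In the weak formulation, it is attained by observing when the
posterior probability $\pi_t$ of $\{\theta\le t\}$ exceeds a level $A$, and
stopping when $\pi_t$ reaches a level $B$.

Detection with costly information goes back to Bather \cite{Bat} and Balmer
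\cite{Bal}. Banerjee and Veeravalli \cite{BV} study a two-threshold rule in
discrete time, and Bayraktar, Ekstr\"om and Guo \cite{BEG} charge a fixed price
for each sample. Closer to \eqref{model}, Ekstr\"om and Milazzo \cite{EM} treat
an observation rate that can only increase, and Campbell, Gaitsgori and
Groenewald \cite{CGG} treat sequential testing with a controlled signal. These
papers concern other models. The only earlier proof of the theorems of \cite{DS}
that we know is the original one.

That proof solves a free-boundary problem in two separate regimes and obtains
the optimal process from the theory of delayed reflection in \cite{GS}. For the
strong formulation, it smooths the control and computes both the cost and the
mean alarm time of the smoothed strategy. This takes two further piecewise
differential equations with a singular point, a comparison with a squared Bessel
process, and an asymptotic analysis of the constants of integration.

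The purpose of this paper is to show that these computations can be dispensed
with. We rely on three observations.
\begin{itemize}
\item The cost of any policy equals the candidate value plus two nonnegative
terms, \eqref{identity}. So a smoothed strategy can be judged by a pointwise
estimate, without finding its cost.
\item Under every control, the mean time for $\pi_t$ to reach $B$ is at most
$1/(\lambda(1-B))$, where $\lambda$ is the rate of $\theta$. With the first
observation, this replaces Lemmas 5.5, 5.6, 5.8, 5.9 and Proposition 5.7 of
\cite{DS}.
\item The slope of the candidate is the slope for an observer who never looks,
plus the integral of a nonnegative function, \eqref{v}. The variational
inequalities can be read off from this, in both regimes at once.
\end{itemize}
The value function, the thresholds and the idea of smoothing the control are due
to \cite{DS}. The tools are classical. The identity is the usual verification
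argument with its remainder kept, and the filtering formulas and the relation
behind the time bound are those of the uncontrolled problem \cite{Sh,PS}. We
build the optimal process by slowing down a reflected one, as It\^o and McKean
\cite{IM} did for sticky Brownian motion; see also \cite{GS,EP}. We use no
result of \cite{DS} and no theorem on sticky diffusions, only textbook
stochastic calculus.

In Section \ref{s2}, we state the problem. Some care is needed there, because
the definitions of \cite{DS}, read literally, admit solutions of \eqref{model}
that reveal $\theta$ (Remark \ref{cheat}). Section \ref{s3} contains the
filtering equation, the time bound and the identity. Section \ref{s4} gives the
candidate, and the two theorems are stated and proved in Section \ref{s5}. The
absence of an optimal strategy in the strong formulation, which \cite{DS}
discusses by reference to results on sticky equations, is not part of these
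theorems and is not treated here.

\section{Stating the problem}\label{s2}

Set $\rho=r/\sigma$. After dividing $X$ by $\sigma$, we may assume that
$\sigma=1$ and $r=\rho$. The law of $\theta$ is
\[
F(du)=\pi_0\,\delta_0(du)+(1-\pi_0)\lambda e^{-\lambda u}\,du,\qquad\lambda>0 .
\]
When $\pi_0=1$, an immediate alarm costs nothing and there is nothing to prove.
We therefore take $\pi_0\in[0,1[$.

\subsection*{Controls and stopping times}

Let $\CC$ be the space of continuous paths $\omega:\R_+\to\R$ with $\omega_0=0$,
with its canonical filtration. A \emph{control} is a progressively measurable
map $h:\R_+\times\CC\to[0,1]$. Stopping times are those of the canonical
filtration. The observation equation is
\begin{equation}\label{obs}
dX_t=\rho h_t(X)1_{\{\theta\le t\}}\,dt+\sqrt{h_t(X)}\,dW_t,\qquad X_0=0 .
\end{equation}
A \emph{weak solution} consists of a filtered probability space
$(\Omega,\F,(\F_t),P)$, an $(\F_t)$-Brownian motion $W$, an $\F_0$-measurable
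$\theta$ with law $F$, and a continuous adapted $X$ that satisfies \eqref{obs}.
For a \emph{strong solution}, the space, $W$ and $\theta$ are prescribed. We
write $(\F^X_t)$ for the completed filtration of $X$, and we abbreviate
$h_t(X)$ to $h_t$, $\tau(X)$ to $\tau$, and so on.

\subsection*{Sufficient statistic}

To define feedback controls on all of $\CC$, we fix a pathwise version of the
quadratic variation:
\[
\langle\omega\rangle_t=\inf_{s\in\mathbb Q\cap[0,t]}\Bigl(t-s+\limsup_{n\to\infty}
\sum_{1\le j\le 2^ns}(\omega_{j2^{-n}}-\omega_{(j-1)2^{-n}})^2\Bigr).
\]
This is adapted, and Lipschitz in $t$ for every $\omega$. For an It\^o process
with bounded drift and diffusion coefficient at most $1$, the dyadic sums
converge a.s., and we recover the usual quadratic variation. Define on $\CC$
\begin{equation}\label{stat}
Z_t=\rho\omega_t-\tfrac12\rho^2\langle\omega\rangle_t,\qquad
\varphi_t=e^{\lambda t+Z_t}\Bigl(\frac{\pi_0}{1-\pi_0}
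+\lambda\int_0^te^{-\lambda u-Z_u}\,du\Bigr),\qquad
\pi_t=\frac{\varphi_t}{1+\varphi_t}.
\end{equation}
For such a process $X$, variation of constants (\cite{RY}, IX.2.3) shows that
$\varphi(X)$ is the unique solution of the linear equation
\begin{equation}\label{lin}
d\varphi_t=\lambda(1+\varphi_t)\,dt+\rho\varphi_t\,dX_t,\qquad
\varphi_0=\pi_0/(1-\pi_0).
\end{equation}

\subsection*{Admissible solutions}

\begin{definition}\label{proper}
A solution of \eqref{obs} is \emph{proper} if, for each $t$, there is a
probability measure $\mu_t$ such that $(\theta,X|_{[0,t]})$ has the law
\begin{equation}\label{lik}
\exp\bigl(Z_t(\omega)-Z_{t\wedge u}(\omega)\bigr)\,F(du)\,\mu_t(d\omega).
\end{equation}
A \emph{null law} for $h$ is a probability on $\CC$ under which the coordinate
process is a martingale with quadratic variation $\int_0^th_s\,ds$. The control
$h$ is \emph{well posed} if it has exactly one null law.
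\end{definition}

Recall that a continuous martingale started at $0$ with quadratic variation
$\int h_s\,ds$ equals $\int\sqrt{h_s}\,dW_s$ for a Brownian motion $W$ on an
extension of the filtered space (\cite{KS}, Theorem 3.4.2). So null laws are the
laws of the weak solutions of \eqref{obs} with the drift deleted.

Properness says that $\theta$ acts on $X$ only through the drift. We prove in
Lemma \ref{girs} that it is automatic when \eqref{obs} determines the law of
$(\theta,X)$. In \cite{DS}, formula \eqref{lik} is Lemma 3.1, whose proof takes
uniqueness in law for granted, and the rest of that paper depends on it. Thus
the proper solutions include all those to which the arguments of \cite{DS}
apply.

\begin{remark}\label{cheat}
Some such restriction is necessary. Take $h_t(\omega)=1_{\{\omega_t\ne0\}}$ and
$X_t=\rho(t-\theta)^++W_t-W_{t\wedge\theta}$. Then
$h_t(X)=1_{\{\theta\le t\}}$ for a.e.\ $t$, so $X$ is a strong solution of
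\eqref{obs}. The alarm $\tau=\inf\{t:X_t=\delta\}$, with $\delta>0$, is never
false, and $E(\tau-\theta)=\delta/\rho$. Its expected cost is
$(a+b)\delta/\rho$. If this solution were allowed, the value would be $0$ in
both formulations.
\end{remark}

\subsection*{Cost and objective}

A \emph{control system} $(h,\tau,X)$ consists of a control $h$, a proper weak
solution $X$, and a stopping time with $\tau(X)<\infty$ a.s. It is a
\emph{strategy} if $X$ is a strong solution. Its cost is
\[
C(h,\tau,X)=1_{\{\tau<\theta\}}+a(\tau-\theta)^++b\int_0^\tau h_t\,dt .
\]
Let $\gw(\pi_0)$ and $\tilde g(\pi_0)$ be the infima of $E\,C(h,\tau,X)$ over
control systems and over strategies, respectively. Then $\gw\le\tilde g$.

\section{Semimartingale characteristics of $(\pi_t)$ and a verification
identity}\label{s3}

\begin{lemma}\label{girs}
A control $h$ is well posed if and only if \eqref{obs} has a weak solution and
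the law of $(\theta,X)$ is unique. In this case, every weak solution is proper.
\end{lemma}

\begin{proof}
On $\R_+\times\CC$, with coordinates $(\theta,X)$, let
$\G_t=\sigma(\theta,X_s,\,s\le t)$ and $\Lambda_t=\exp(Z_t-Z_{t\wedge\theta})$,
and put $N_t=X_t-\rho\int_0^th_s1_{\{\theta\le s\}}\,ds$. Let $\mathcal Q$
(resp.\ $\mathcal P$) be the set of probabilities under which $\theta$ has law
$F$ and $X$ (resp.\ $N$) is a $(\G_t)$-martingale with quadratic variation
$\int h_s\,ds$. By the representation recalled above, $\mathcal P$ is the set of
laws of weak solutions.

Under $Q\in\mathcal Q$, $\Lambda$ is the stochastic exponential of
$\rho\int1_{\{\theta\le s\}}\,dX_s$. Under $P\in\mathcal P$, $1/\Lambda$ is that
of $-\rho\int1_{\{\theta\le s\}}\,dN_s$. Both are martingales, since $h\le1$. By
Girsanov's theorem and Kolmogorov's extension theorem, the relations
$dP=\Lambda_t\,dQ$ on $\G_t$, $t\ge0$, define a bijection between $\mathcal Q$
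and $\mathcal P$.

If $\mu$ is a null law, then $F\otimes\mu\in\mathcal Q$. Conversely, if
$Q\in\mathcal Q$ and $F(S)>0$, then the law of $X$ under
$Q(\,\cdot\mid\theta\in S)$ is a null law, because $\{\theta\in S\}\in\G_0$. So
$\mathcal Q$ has exactly one element if and only if there is exactly one null
law $\mu$. That element is then $F\otimes\mu$, which gives \eqref{lik}.
\end{proof}

\begin{lemma}\label{filter}
For a proper solution, $\pi_t=P\{\theta\le t\mid\F^X_t\}$. The process
$M_t=X_t-\rho\int_0^th_s\pi_s\,ds$ is an $(\F^X_t)$-martingale with
$d\langle M\rangle_t=h_t\,dt$, and
\begin{equation}\label{dpi}
d\pi_t=\lambda(1-\pi_t)\,dt+\rho\pi_t(1-\pi_t)\,dM_t .
\end{equation}
\end{lemma}

\begin{proof}
The integral of $e^{Z_t-Z_{t\wedge u}}F(du)$ over $u>t$ is
$(1-\pi_0)e^{-\lambda t}$. By \eqref{stat}, its integral over $u\le t$ is
$(1-\pi_0)e^{-\lambda t}\varphi_t$. So by \eqref{lik} and Bayes' formula, the
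posterior odds of $\{\theta\le t\}$ are $\varphi_t$. It follows that the
increments of
\[
M_t=\int_0^t\sqrt{h_s}\,dW_s+\rho\int_0^th_s(1_{\{\theta\le s\}}-\pi_s)\,ds
\]
have mean zero given the past of $X$. Finally, It\^o's formula gives
$d\pi_t=(1-\pi_t)^2d\varphi_t-(1-\pi_t)^3d\langle\varphi\rangle_t$, which is
\eqref{dpi} by \eqref{lin}.
\end{proof}

\begin{lemma}\label{time}
Let $B<1$ and $\tau_B=\inf\{t\ge0:\pi_t\ge B\}$. For every control and every
proper solution,
\[
E\,\tau_B\le\frac1{\lambda(1-B)} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{filter} and Fubini's theorem,
\[
(1-B)\,E\,\tau_B\le E\int_0^{\tau_B}(1-\pi_t)\,dt
=E\int_0^{\tau_B}1_{\{\theta>t\}}\,dt\le E\,\theta\le\frac1\lambda .\qedhere
\]
\end{proof}

\subsection*{Verification identity}

As in \cite{DS}, write
\[
L_1g(x)=\lambda(1-x)g'(x)+ax,\qquad
L_2g(x)=L_1g(x)+\tfrac12\rho^2x^2(1-x)^2g''(x)+b .
\]

\begin{lemma}\label{verif}
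Let $g\in C^1([0,1])$ have a Lipschitz derivative, and let $g''$ be a bounded
Borel version of its second derivative. Suppose that $L_1g\ge0$ and $L_2g\ge0$.
Then, for every control system,
\begin{equation}\label{identity}
E\,C(h,\tau,X)=g(\pi_0)+E\bigl[1-\pi_\tau-g(\pi_\tau)\bigr]+E\int_0^\tau R_t\,dt,
\end{equation}
where $R_t=(1-h_t)L_1g(\pi_t)+h_tL_2g(\pi_t)\ge0$.
\end{lemma}

\begin{proof}
Lemma \ref{filter} gives $E(\tau-\theta)^+=E\int_0^\tau\pi_t\,dt$. It also gives
$P\{\tau<\theta\}=E(1-\pi_\tau)$, first when $\tau$ takes countably many values,
and then in general by approximation from above. Hence
\begin{equation}\label{cost}
E\,C(h,\tau,X)=E(1-\pi_\tau)+E\int_0^\tau(a\pi_t+bh_t)\,dt .
\end{equation}
It\^o's formula holds in its usual form for functions with a Lipschitz
derivative, with any version of $g''$, by the It\^o--Tanaka and occupation times
formulas (\cite{RY}, VI.1.5 and VI.1.6). Apply it to \eqref{dpi}. The integrand
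against $dM$ is bounded, so
\[
E\,g(\pi_{\tau\wedge n})+E\int_0^{\tau\wedge n}(a\pi_t+bh_t)\,dt
=g(\pi_0)+E\int_0^{\tau\wedge n}R_t\,dt .
\]
Let $n\to\infty$, using bounded convergence for the first term and monotone
convergence for the integrals, and substitute into \eqref{cost}.
\end{proof}

\section{A candidate for the value function}\label{s4}

Set
\[
\alpha=\frac{2\lambda}{\rho^2},\qquad A=\sqrt{\frac{2\lambda b}{a\rho^2}},\qquad
m(x)=\Bigl(\frac{1-x}{x}\Bigr)^{\alpha}e^{\alpha/x}\quad(0<x<1).
\]
We allow $A\ge1$. Consider a $C^2$ function $G$ on $[0,1[$, and write its slope
as
\begin{equation}\label{f}
G'(x)=f(x)=-\frac a\lambda\,\frac x{1-x}+v(x).
\end{equation}
Substitution gives
\[
L_1G=\lambda(1-x)v,\qquad
L_2G=\frac a\alpha(A^2-x^2)
+\frac\lambda\alpha\bigl[\alpha(1-x)v+x^2(1-x)^2v'\bigr].
\]
We want both to be nonnegative, and one of them to vanish at each point. So we
make the bracket equal to $(a/\lambda)(x^2-A^2)^+$. Since
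$m'/m=-\alpha/(x^2(1-x))$, this is achieved by the $C^1$ function
\begin{equation}\label{v}
v(x)=0\quad(x\le A),\qquad
v(x)=\frac a\lambda\int_A^x\frac{m(x)}{m(y)}\,
\frac{y^2-A^2}{y^2(1-y)^2}\,dy\quad(A<x<1).
\end{equation}
With this choice, on $[0,1[$,
\begin{equation}\label{LG}
L_1G(x)=\lambda(1-x)v(x)\ge0,\qquad L_2G(x)=\frac a\alpha(A^2-x^2)^+\ge0 .
\end{equation}

\begin{prop}[Candidate value function]\label{cand}
There is a unique $B\in\,]0,1[$ with $f(B)=-1$. The function
\begin{equation}\label{g}
g(x)=\int_x^1\min\{1,-f(y)\}\,dy,
\end{equation}
with the convention $g''(B)=0$, satisfies the hypotheses of Lemma \ref{verif}.
Moreover, $g(x)\le1-x$, with equality on $[B,1]$, and for $0\le x<B$,
\begin{equation}\label{slack}
L_1g(x)\le\frac{a\,((x-A)^+)^2}{A(1-B)},\qquad\quad L_2g(x)=0\ \text{ if }x\ge A .
\end{equation}
\end{prop}

\begin{proof}
For $x\le A$, we have $(1-x)^2f'(x)=-a/\lambda$. For $x>A$, \eqref{LG} gives
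$\frac12\rho^2x^2(1-x)^2f'(x)=-b-L_1G(x)\le-b$. So $(1-x)^2f'(x)$ is bounded
above by a negative constant, and $f$ decreases strictly from $0$ to $-\infty$.
This yields $B$. Thus $g'=f$ on $[0,B]$ and $g(x)=1-x$ on $[B,1]$, and $g'$ is
Lipschitz. The bound $g(x)\le1-x$ is clear from \eqref{g}.

On $[0,B[$, $L_1g$ and $L_2g$ are given by \eqref{LG}. On $[B,1]$, the function
$L_1g(x)=ax-\lambda(1-x)$ increases from $L_1G(B)\ge0$, and $L_2g=L_1g+b$. So
both are nonnegative on $[0,1]$.

Finally, in \eqref{v} we have $m(x)\le m(y)$ and $(y^2-A^2)/y^2\le2(y-A)/A$.
Hence $v(x)\le a(x-A)^2/(\lambda A(1-x)^2)$ for $x>A$, and \eqref{slack} follows
from \eqref{LG}.
\end{proof}

\subsection*{The two regimes}

We check that $g$ is the function found in \cite{DS}. Let
$b_c=\lambda a\rho^2/(2(a+\lambda)^2)$. The first term of $f$ in \eqref{f}
equals $-1$ at $x=\lambda/(a+\lambda)$, and $A$ is smaller than this number
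exactly when $b<b_c$.

If $b<b_c$, then $f(A)>-1$, so $A<B$. Solving the linear equation $L_2G=0$ for
$f$, starting from $A$, we get
\[
f(x)=-m(x)\biggl(\frac{aA}{\lambda(1-A)m(A)}
+\frac2{\rho^2}\int_A^x\frac{ay+b}{y^2(1-y)^2m(y)}\,dy\biggr),\qquad A\le x<1,
\]
which is the function $f_2$ of \cite{DS}. Therefore
\begin{equation}\label{ga}
g(x)=\begin{cases}
g(A)+\dfrac a\lambda\Bigl(x-A+\ln\dfrac{1-x}{1-A}\Bigr),&0\le x<A,\\[6pt]
1-B-\int_x^Bf(y)\,dy,&A\le x<B,\\[3pt]
1-x,&B\le x\le1 .
\end{cases}
\end{equation}
If $b\ge b_c$, then $B=\lambda/(a+\lambda)\le A$, and
\begin{equation}\label{gb}
g(x)=\frac a\lambda\Bigl(x+\ln\frac{1-x}{1-B}\Bigr)\quad(x<B),\qquad
g(x)=1-x\quad(x\ge B).
\end{equation}

\section{The value function}\label{s5}

The following are Theorems 5.1 and 5.2 of \cite{DS}. The well-posedness
statements and the bound \eqref{rate} are additions.

\begin{theorem}\label{weak}
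\textup{(a)} If $0<b<b_c$, then $\gw$ is the function $g$ in \eqref{ga}. The
control $h^*_t=1_{\{\pi_t>A\}}$ is well posed, so \eqref{obs} has a weak
solution for it. For every such solution $X$, the control system
$(h^*,\tau_B,X)$ is optimal.

\textup{(b)} If $b\ge b_c$, then $\gw$ is the function $g$ in \eqref{gb}. It is
optimal never to observe and to stop at $\tau_B$.
\end{theorem}

\begin{theorem}\label{strong}
In both cases, $\tilde g=\gw=g$. In case \textup{(a)}, for each $\ep>0$ there is
a strategy $(h^\ep,\tau_B,X^\ep)$, with $h^\ep$ well posed, such that
\begin{equation}\label{rate}
E\,C(h^\ep,\tau_B,X^\ep)\le g(\pi_0)+\frac{a\,\ep^2}{\lambda A(1-B)^2}.
\end{equation}
\end{theorem}

What remains is to solve \eqref{obs} for the controls involved. In the next two
lemmas, $b<b_c$ and $c=A/(1-A)$, so that $h^*_t=1_{\{\varphi_t>c\}}$.

\subsection*{The optimal control}

\begin{lemma}\label{sticky}
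The control $h^*$ is well posed.
\end{lemma}

\begin{proof}
If $\varphi_0<c$, then under a null law $X=0$ and
$1+\varphi_t=(1+\varphi_0)e^{\lambda t}$ up to the deterministic time at which
$\varphi$ reaches $c$. Restarting \eqref{lin} at that time, we may assume that
$\varphi_0\ge c$.

\emph{A reflected equation.} Given a Brownian motion $\beta$, we look for
continuous adapted processes $\xi\ge c$ and $\ell$, with $\ell$ nondecreasing,
$\ell_0=0$ and $d\ell$ carried by $\{\xi=c\}$, such that
\begin{equation}\label{refl}
d\xi_s=\lambda(1+\xi_s)(ds+d\ell_s)+\rho\xi_s\,d\beta_s,\qquad\xi_0=\varphi_0 .
\end{equation}
With the integrating factor $D_s=\exp(-\rho\beta_s+(\rho^2/2-\lambda)s)$, this
equation is equivalent to $D(\xi-c)=z+K$, where
\[
z_s=\varphi_0-cD_s+\lambda\int_0^sD_u\,du,\qquad
K_s=\lambda(1+c)\int_0^sD_u\,d\ell_u .
\]
By Skorokhod's lemma (\cite{RY}, VI.2.1), there is exactly one continuous
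nondecreasing $K$ with $K_0=0$, $z+K\ge0$ and $dK$ carried by $\{z+K=0\}$,
namely $K_s=\max_{u\le s}z_u^-$. So \eqref{refl} has exactly one solution
$(\xi,\ell)$, and it is an explicit functional of $\beta$.

\emph{Existence.} Let $H$ be the inverse of $s\mapsto s+\ell_s$. This is a
continuous time change with $H_t\le t$. So $X_t=\beta_{H_t}$ is a martingale with
$\langle X\rangle=H$. Since $H_t+\ell_{H_t}=t$, the time change turns
\eqref{refl} into \eqref{lin}, and therefore $\xi_{H_t}=\varphi_t(X)$. On
$\{\varphi>c\}$, $\ell_H$ does not increase, so $dH_t=dt$ there. By the
occupation times formula, $d\langle\varphi\rangle=\rho^2\varphi^2dH$ does not
charge $\{\varphi=c\}$, and since $c>0$, neither does $dH$. Hence
$dH_t=1_{\{\varphi_t>c\}}dt$, and the law of $X$ is a null law for $h^*$.

\emph{Uniqueness.} Let $X$ have any null law for $h^*$, and put
$H_t=\langle X\rangle_t=\int_0^t1_{\{\varphi_u>c\}}du$. On an interval where $H$
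is constant, so is $X$, and $\varphi$ increases strictly by \eqref{lin}. It
follows first that $\varphi$ cannot go below $c$, and then that there is no such
interval. Also $H_\infty=\infty$ a.s. Indeed, on $\{H_\infty<\infty\}$ the
martingale $X$ converges, so $\varphi_t\ge ce^{\lambda t+Z_t}\to\infty$, which
forces $H_\infty=\infty$.

Thus $H$ has a continuous inverse $T$ on $\R_+$, and $\beta_s=X_{T_s}$ is a
Brownian motion (Dambis--Dubins--Schwarz; \cite{RY}, V.1.6). By \eqref{lin}, the
processes $\xi_s=\varphi_{T_s}$ and
$\ell_s=T_s-s=\int_0^{T_s}1_{\{\varphi_u=c\}}du$ solve \eqref{refl}. So
$X=\beta_H$ is the functional of $\beta$ constructed above, and its law is
determined.
\end{proof}

\subsection*{An almost optimal strategy}

We smooth $h^*$ so that the \emph{square root} of the control is Lipschitz:
\[
k(y)=\min\{1,(y-c)^+/\ep\},\qquad h^\ep_t=k(\varphi_t)^2 .
\]
The map $x\mapsto x/(1-x)$ has slope at least $1$. Therefore
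\begin{equation}\label{layer}
h^\ep_t=0\ \text{ if }\pi_t\le A,\qquad h^\ep_t=1\ \text{ if }\pi_t\ge A+\ep .
\end{equation}

\begin{lemma}\label{lip}
The control $h^\ep$ is well posed, and \eqref{obs} has a strong solution $X^\ep$
for it.
\end{lemma}

\begin{proof}
The functions $yk(y)$ and $yk(y)^2$ are Lipschitz on $\R$. By the existence and
uniqueness theorem for Lipschitz equations (\cite{RY}, IX.2.1),
\begin{equation}\label{Y}
dY_t=\lambda(1+Y_t)\,dt
+\rho Y_t\bigl[\rho k(Y_t)^21_{\{\theta\le t\}}\,dt+k(Y_t)\,dW_t\bigr],
\qquad Y_0=\varphi_0,
\end{equation}
has a unique solution on the prescribed space, and it is a functional of
$(\theta,W)$. Let $X^\ep_0=0$ and let $dX^\ep_t$ be the expression in brackets.
Then $Y$ solves \eqref{lin}, so $Y=\varphi(X^\ep)$ and $X^\ep$ solves
\eqref{obs}. Conversely, if $X$ solves \eqref{obs}, then $\varphi(X)$ solves
\eqref{Y}, so $X=X^\ep$. The same argument with the terms containing $\theta$
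deleted shows that there is exactly one null law.
\end{proof}

\begin{proof}[Proof of Theorems \ref{weak} and \ref{strong}]
By Proposition \ref{cand}, the last two terms of \eqref{identity} are
nonnegative. Hence $g\le\gw\le\tilde g$.

For any proper solution, $\tau_B$ is a.s.\ finite by Lemma \ref{time}, and
$g(\pi_{\tau_B})=1-\pi_{\tau_B}$. So \eqref{identity} becomes
\begin{equation}\label{regret}
E\,C(h,\tau_B,X)-g(\pi_0)
=E\int_0^{\tau_B}\bigl[(1-h_t)L_1g(\pi_t)+h_tL_2g(\pi_t)\bigr]\,dt .
\end{equation}
In this integral $\pi_t<B$, so \eqref{slack} applies.

Suppose that $b\ge b_c$. The control $h\equiv0$ is well posed and has the strong
solution $X\equiv0$. Since $B\le A$, the integrand in \eqref{regret} vanishes.
This proves both theorems in case (b).

Suppose that $b<b_c$. By Lemmas \ref{sticky} and \ref{girs}, weak solutions for
$h^*$ exist and are proper. For each of them, the integrand in \eqref{regret}
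vanishes by \eqref{slack}. This proves Theorem \ref{weak}(a).

By Lemmas \ref{lip} and \ref{girs}, $(h^\ep,\tau_B,X^\ep)$ is a strategy. By
\eqref{slack} and \eqref{layer}, its integrand in \eqref{regret} is at most
$a\ep^2/(A(1-B))$. Lemma \ref{time} now gives \eqref{rate}, and letting
$\ep\downarrow0$ gives $\tilde g\le g$.
\end{proof}

\begin{remark}
The lower bound was proved for all proper solutions, while the upper bounds use
only well-posed controls. So both theorems also hold if admissibility is defined
by uniqueness in law for \eqref{obs}, or by any condition between this one and
properness.
\end{remark}

\end{document}
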